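\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{{\noindent\bf Proof:\ \ }}
\def\kkk{\null\hfill $\Box$\smallskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\sarea}{{\rm sarea}}

\title{On the foam version of the strong Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bezdek's foam problem: divide Euclidean $d$-space into cells, convex or not, each containing a unit ball, so that the average surface area of the cells is as small as possible. We solve it for $d=24$. The infimum is approached by soap films that wrap the balls of the Leech lattice packing and join touching balls by catenoidal necks. For every $d\ge24$ we show that the infimum is twice the isoperimetric bound, up to a relative error of at most $(7/d)^d$.
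\end{abstract}

\section{Introduction}

This paper concerns a question that Bezdek \cite{Be13} posed for $d=3$: {\it which division of Euclidean $d$-space $\E^d$ into cells of arbitrary shape, each containing a unit ball, has the least surface area per cell}? To make it precise, call $\cal T$ a {\it normal foam} if it is a partition of $\E^d$ into measurable cells $\PP_1,\PP_2,\dots$ of uniformly bounded diameter, where $\PP_i$ contains the open unit ball $\BB_i$ centered at $\oo_i$. Following \cite{Be13}, its (lower) {\it average surface area} is
$$
\underline{s}({\cal T}):=\liminf_{L\to\infty}\frac{\sum_{\{i|\BB_i\subset\CC_L\}}\sarea(\PP_i\cap\CC_L)}{{\rm card}\{i|\BB_i\subset\CC_L\}},
$$
where $\CC_L=[-L/2,L/2]^d$. Here $\sarea(\cdot)$ is the perimeter in the sense of De Giorgi \cite{Ma12}. It never exceeds the $(d-1)$-dimensional measure of the boundary, and the two agree in our examples. Let $f_d$ be the infimum of $\underline{s}({\cal T})$ over the normal foams of $\E^d$. The isoperimetric inequality gives $f_d\ge\sigma_d$, where $\sigma_d$ is the surface area of the unit ball of $\E^d$.

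For convex cells in $\E^3$, Bezdek proved that $\underline{s}({\cal T})\ge24/\sqrt3$ and asked whether $\underline{s}({\cal T})\ge12\sqrt2$. For Voronoi tilings this is his strong version of the Kepler conjecture. Hales \cite{Ha11} proved the bound $16.6508\dots$ for every Voronoi cell, and Cesaroni and Novaga \cite{CN26a} recently proved the bound $12\sqrt2$ for parallelohedra. Without convexity, an example of Brakke reported in \cite{Be13} gives $f_3<12\sqrt2$, and minimizers are known to exist among lattice tilings \cite{CN24}. The related problem of Kelvin, in which the cells have equal volume, is solved in the plane \cite{Ha01}. For parallelohedra it is also solved in $\E^3$ (\cite{HS26}, \cite{CN26b}) and asymptotically in high dimensions \cite{NS26}. As far as we know, neither $f_d$ nor the optimum in Kelvin's problem has been determined for any $d\ge3$.

Our foams are built from the following piece. Two touching unit balls can be enclosed and separated more cheaply than by their own spheres. Remove from each sphere the cap of angular radius $\theta$ around the point of contact, and put a flat disc in the bisecting hyperplane. Join its rim to the spheres by two pieces of catenoid that meet the disc at $120^\circ$ and are tangent to the spheres. We call the result a {\it neck}. The angle $\theta=\theta_d$ is the unique root in $(0,\pi/3)$ of
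\begin{equation}\label{theta}
\tan\frac\theta2=\frac1{d-2}\int_\theta^{\pi/3}\Big(\frac{\sin\theta}{\sin t}\Big)^{1/(d-2)}dt ,
\end{equation}
and the neck saves area $2g_d$, where
$$
g_d:=\sigma_{d-1}\int_0^{\theta_d}\sin^{d-2}t\,(1-\cos t)\,dt .
$$
Given a packing, wrap each ball in a bubble, put a neck at each contact, and hand out the space between the bubbles in very large blocks to very few cells. We prove that in high dimensions this construction reduces the foam problem to a kissing problem. Let $\tau_d$ be the lattice kissing number of $\E^d$. Let $\tau^*_d$ be the largest number of balls in a unit ball packing that can lie within distance $0.004$ of another ball of the packing.

\begin{theorem}\label{general}
For every $d\ge24$,
$$
2\sigma_d-2\tau_d^*g_d\le f_d\le2\sigma_d-2\tau_dg_d .
$$
In particular, $2\sigma_d\big(1-(7/d)^d\big)\le f_d<2\sigma_d$.
\end{theorem}

In dimension $24$ we obtain the exact answer.

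\begin{theorem}\label{leech}
Every normal foam $\cal T$ of $\E^{24}$ satisfies
$$
\underline{s}({\cal T})\ge 2\sigma_{24}-2\cdot196560\,g_{24},
$$
and foams built on the Leech lattice packing come arbitrarily close to equality. Thus the right-hand side equals $f_{24}$.
\end{theorem}

Numerically, $2\sigma_{24}=0.0926\dots$ and the second term is less than $10^{-23}$. So the bare spheres are very nearly optimal, and the kissing number decides the exact optimum.

The lower bounds use paired calibrations, the method of Lawlor and Morgan \cite{LM94} and Brakke \cite{Br91}. The difficulty is that the packing is arbitrary and that a cell may reach far from its ball. We therefore carry the flux of every ball to infinity while keeping it away from the films around the other balls.

Convexity changes the answer completely. Let $\omega_d=\sigma_d/d$, and let $\delta_d$ be the largest density of a ball packing in $\E^d$. By \cite{Be02}, the balls of radius $2$ around any $N$ of the centers cover a volume of at least $N\omega_d/\delta_d$. A covered point of $\PP_j$ is within distance $2$ of $\oo_j$ or within distance $1$ of the boundary of $\PP_j$. If $\PP_j$ is convex, these two sets have volumes at most $\frac2d\sarea(\PP_j)$ and $\sarea(\PP_j)$. Hence convex normal tilings satisfy $\underline{s}({\cal T})\ge\frac{d}{d+2}\omega_d/\delta_d$, which exceeds $f_d$ by an exponential factor. For $d=24$ this bound is $12/13$, by \cite{CKMRV}.

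We do not settle either of Bezdek's questions in $\E^3$. Our estimates also do not reach $d=8$, where it is natural to ask whether the $E_8$ packing plays the role of the Leech packing.

\section{Proof of Theorem~\ref{general}}

We start with a version for finitely many balls. Put
$$
w(h):=1-100(h-1)\ \ \text{for } 1\le h\le1.002,\qquad w(h):=0\ \ \text{for } h>1.002 .
$$

\begin{theorem}\label{compact}
Let $d\ge24$. Let $\QQ_1,\dots,\QQ_N\subset\E^d$ be disjoint bounded sets of finite perimeter, where $\QQ_i$ contains the open unit ball centered at $\oo_i$. Let $\QQ_0$ be the complement of their union, and put $h_{ij}=|\oo_i-\oo_j|/2$. Then
\begin{equation}\label{cluster}
\frac12\sum_{i=0}^N\sarea(\QQ_i)\ge N\sigma_d-g_d\sum_{i=1}^N\sum_{j\ne i}w(h_{ij}) .
\end{equation}
If no $h_{ij}$ lies in $(1,1.002]$, then the bubbles with a neck at each contact give equality.
\end{theorem}

The left-hand side of (\ref{cluster}) is the total area of the films. Throughout, $\BB(\xx,r)$ denotes an open ball, $n=d-2\ge22$, $R=2/\sqrt3=1.1547\dots$, and
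$$
D(\rho)=\frac{\rho^{n+1}}{n+1},\qquad\Psi(\alpha)=\int_0^\alpha\sin^nt\,dt,\qquad\Gamma(\alpha)=\Psi(\alpha)-D(\sin\alpha).
$$
Thus $g_d=\sigma_{d-1}\Gamma(\theta)$. On $[0,\pi/2)$ the function $\Gamma$ is increasing and convex, and
\begin{equation}\label{psi}
\Psi(\alpha)\le D(\sin\alpha)/\cos\alpha .
\end{equation}

For an ordered pair $(i,j)$ write $h=h_{ij}$. Let $\rho$ be the distance from the line $\oo_i\oo_j$, and let $z$ be the signed distance from the bisecting hyperplane, positive towards $\oo_i$. We also use the polar coordinates about $\oo_i$ given by $\rho=r\sin\alpha$ and $z=h-r\cos\alpha$.

Three points with mutual distances at least $2$ do not fit in a ball of radius less than $R$. Hence
\begin{equation}\label{three}
\text{no point is at distance less than $R$ from three centers.}
\end{equation}
Call $j$ a {\it neighbor} of $i$ if $h<1.12$. By (\ref{three}), the disc $\{z=0,\ r<R\}$ then lies in the common facet of the Voronoi cells of $\oo_i$ and $\oo_j$. Let $Z_{ij}$ be the convex hull of this disc and the two centers. Its {\it upper half} $z\ge0$ lies in the Voronoi cell of $\oo_i$ and is bounded by the cone $\alpha=\bar\alpha:=\arccos(h/R)\le\pi/6$. Its {\it lower half} lies in the Voronoi cell of $\oo_j$. The double cones of different unordered pairs do not overlap.

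We need three lemmas. The first describes the neck.

\begin{lemma}\label{neck}
Equation (\ref{theta}) has exactly one root $\theta\in(0,\pi/3)$, and $\theta\le\frac{2\pi}{3d}\le\frac\pi{36}$. Put $k=\tan\frac\theta2<0.0437$. There is a continuous, piecewise smooth function $u(\rho,z)$ on $\rho>0$ such that

{\rm (a)} $0\le u\le D(\rho)$, $\ u(\rho,z)+u(\rho,-z)=D(\rho)$, and $u=D(\rho)$ for $z\ge k\rho$;

{\rm (b)} the vector $v=\rho^{-n}\nabla u$ satisfies $|v|\le1$ and $|v-(1,0)|\le1$.

\noindent Moreover, for $h=1$ the neck exists, lies in $Z_{ij}$, and saves area $2g_d$.
\end{lemma}

\proof
Let $\kappa(\phi)=\frac1n\int_\phi^{\pi/3}(\sin\phi/\sin t)^{1/n}dt$. Then
\begin{equation}\label{ode}
n\kappa'=\kappa\cot\phi-1 .
\end{equation}
We have $\kappa(\phi)>\tan\frac\phi2$ for small $\phi$, and $\kappa(\pi/3)=0$. By (\ref{ode}), $\kappa'<0$ wherever $\kappa(\phi)\le\tan\frac\phi2$. So the root $\theta$ is unique, and $\kappa$ decreases from $k$ to $0$ on $[\theta,\pi/3]$. The bound on $\theta$ follows from $\theta/2\le k\le(\pi/3-\theta)/n$.

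For $0\le z\le k\rho$ define $\phi\in[\theta,\pi/3]$ by $\kappa(\phi)=z/\rho$, and put
$$
u=D(\rho)\big(\cos\phi+\kappa(\phi)\sin\phi\big).
$$
By (\ref{ode}), the last factor has derivative $(n+1)\kappa'\sin\phi$. It follows that $v=(\cos\phi,\sin\phi)$. Also $u=D/2$ for $z=0$ and $u=D$ for $z=k\rho$. Extend $u$ to the half-plane by the identities in (a). Since $\phi\le\pi/3$, property (b) holds for $z>0$. Reflection replaces $v=(v_1,v_2)$ by $(1-v_1,v_2)$, so (b) holds for $z<0$ too.

The profile of the catenoid is the curve
$$
\rho=\sin\theta\,(\sin\theta/\sin\phi)^{1/n},\qquad z=\kappa(\phi)\rho,\qquad\theta\le\phi\le\pi/3 .
$$
By (\ref{ode}) its slope is $\tan\phi$. It leaves the line $z=0$ at some point $(\rho_0,0)$ at an angle of $60^\circ$. It ends at $(\sin\theta,1-\cos\theta)$, where it is tangent to the unit sphere. It is concave, so it stays outside the ball and inside the cone $\alpha\le\theta$. Its unit tangent is $v$, so $\int\rho^nds=D(\sin\theta)-D(\rho_0)/2$ along it. The catenoid and half of the disc therefore have total area $\sigma_{d-1}D(\sin\theta)$. They replace a cap of area $\sigma_{d-1}\Psi(\theta)$, which saves $g_d$ for each of the two balls. \kkk

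Since necks lie in non-overlapping double cones, the equality statement of Theorem~\ref{compact} follows. The second lemma will control pairs of balls that almost touch.

\begin{lemma}\label{line}
At every point with $z=k\rho$, $r\ge1$ and $\alpha\le\pi/6$ we have
$$E:=\Psi(\alpha)-D(\rho)\le\Gamma(\theta)w(h).$$
\end{lemma}

\proof
Put $\delta=h-1$. On the line $z=k\rho$ we have $r=hr_1$, where
$$
\frac1{r_1}=\cos\alpha+k\sin\alpha=\frac{\cos(\alpha-\theta/2)}{\cos(\theta/2)} .
$$
By (\ref{psi}) and $\sec\theta-1<1/260$,
\begin{equation}\label{5000}
(n+1)D(\sin\alpha)\ge5000\,\Gamma(\alpha)\qquad\text{for }\alpha\le\theta .
\end{equation}

Let $\alpha\ge\theta$, so that $r_1\ge1$. The function $\Psi(\alpha)-D(r_1\sin\alpha)$ equals $\Gamma(\theta)$ at $\theta$ and has derivative $(1-r_1^{n+2})\sin^n\alpha\le0$. Hence
$$
E\le\Gamma(\theta)-(h^{n+1}-1)D(\sin\theta)\le(1-5000\delta)\Gamma(\theta)\le\Gamma(\theta)w(h).
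$$

Now let $\alpha<\theta$. By (\ref{5000}),
$$
E=\Gamma(\alpha)-(r^{n+1}-1)D(\sin\alpha)\le\big(1-5000(r-1)\big)\Gamma(\alpha).
$$
If $\delta>0.002$, then $r\ge h\cos\frac\theta2>1.001$ and $E\le0$. Suppose that $\delta\le0.002$. If $\alpha\le(1-100\delta)\theta$, then $E\le\Gamma(\alpha)\le(1-100\delta)\Gamma(\theta)$ by convexity. Otherwise the concavity of $1/r_1$ gives $1/r_1\le1+k(\theta-\alpha)\le1+0.4\delta$. Then $r-1\ge\delta/2$, and again $E\le(1-100\delta)\Gamma(\theta)$. \kkk

The third lemma diverts a radial flow around all the other balls.

\begin{lemma}\label{route}
Fix $i$. Let $\mu$ be a measurable function on the unit sphere with $0\le\mu\le3/2$. Suppose that for each neighbor $j$ of $i$, $\mu$ vanishes in the directions with $\cos\alpha\ge h/1.12$. Put
$$
\zeta(\xx)=\mu\Big(\frac{\xx-\oo_i}{|\xx-\oo_i|}\Big)\frac{\xx-\oo_i}{|\xx-\oo_i|^d}.
$$
Then there is a divergence-free vector field $\eta$ on $\E^d\setminus\{\oo_i\}$ such that $\eta=\zeta$ in $\BB(\oo_i,R)$, $|\eta|\le1/2$ outside $\BB(\oo_i,R)$, and $\eta=0$ in $\BB(\oo_j,1.06)$ for all $j\ne i$.
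\end{lemma}

\proof
Suppose that $|\xx-\oo_i|\le R$ and $|\xx-\oo_j|\le1.08$, where $j\ne i$. Then $h<1.118$, and in the coordinates of the pair $(i,j)$,
$$
r\cos\alpha-\frac{hr}{1.12}\ge h+\frac{r^2-1.08^2}{4h}-\frac{hr}{1.12}>0 .
$$
Indeed, the middle expression decreases in $r$. At $r=R$ it decreases in $h$, and it is positive for $h=1.118$. So the segments $[\xx,\oo_j]$ form a compact subset of an open cone on which $\zeta$ vanishes. Slight mollifications of $\mu$ keep $\zeta$ zero on these segments, and this is all that we shall use. By passing to a weak$^*$ limit, we may therefore assume that $\mu$ is smooth.

Identify $\zeta$ with the closed $(d-1)$-form $\omega$ obtained by contracting it with the volume form. Let $m(\xx)=\min_{j\ne i}|\xx-\oo_j|$. On $U=\{m<1.1\}$ define
$$
p(\xx)=\frac{\sum_{j\ne i}\lambda_j\oo_j}{\sum_{j\ne i}\lambda_j},\qquad\lambda_j=(R-|\xx-\oo_j|)_+ .
$$
By (\ref{three}), at most two $\lambda_j$ are non-zero. Hence $|\xx-p(\xx)|\le R$ and the derivative $p'$ has rank at most one. Where $m\le1.08$, we also have $\|p'\|\le2R/(R-1.08)<31$.

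If $\xx\in U\cap\BB(\oo_i,R)$, then $p(\xx)$ is a center $\oo_j$ by (\ref{three}), and the segment $[\xx,p(\xx)]$ misses $\oo_i$. If $\xx\in U\setminus\BB(\oo_i,R)$, then the whole segment lies outside $\BB(\oo_i,R)$. To see this, write a point of it as $\mathbf y=(1-s)\xx+t_j\oo_j+t_l\oo_l$, with $t_j+t_l=s$ and with $\oo_j,\oo_l$ within distance $R$ of $\xx$. Then
$$
|\mathbf y-\oo_i|^2\ge(1-s)R^2+4s-s(1-s)R^2-4R^2t_jt_l\ge\tfrac43(1+s).
$$

Let $H_s=p+s(\xx-p)$, and define a $(d-2)$-form on $U$ by
$$
\beta_\xx(v_1,\dots,v_{d-2})=\int_0^1\omega_{H_s(\xx)}\big(\xx-p(\xx),H_s'v_1,\dots,H_s'v_{d-2}\big)\,ds .
$$
The homotopy formula, which holds for Lipschitz $p$ by approximation, gives $d\beta=\omega-p^*\omega=\omega$. Put $a=\min\{1,50(m-1.06)_+\}$, and let $\eta$ correspond to the closed form
$$
\omega-d\big((1-a)\beta\big)=a\,\omega+da\wedge\beta .
$$
It vanishes where $m<1.06$. In $\BB(\oo_i,R)$ it equals $\omega$, because there $\omega$ and $\beta$ both vanish wherever $a<1$.

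It remains to bound $\eta$. The map $H_s'=sI+(1-s)p'$ is a rank one perturbation of $sI$. Where $m\le1.08$, it therefore multiplies $(d-2)$-dimensional volumes by at most $s^{d-3}(s+31(1-s))$. Integrating over $s$, we get outside $\BB(\oo_i,R)$
$$
|\eta|\le\frac32R^{1-d}\Big(1+\frac{50R}{d-1}\Big(1+\frac{31}{d-2}\Big)\Big)<1.5\cdot0.0366\cdot7.1<\frac12 .
$$
\kkk

\noindent{\bf Proof of (\ref{cluster}):\ \ }
Dilate the configuration by $1+\varepsilon$. Since $w$ is non-increasing, we may afterwards let $\varepsilon\to0$. So we may assume that $\QQ_i\supset\BB(\oo_i,1+\varepsilon)$ for all $i$. Let $\Omega$ be the complement of the closed unit balls. We shall construct divergence-free fields $\xi_1,\dots,\xi_N$ on $\Omega$ such that, with $\xi_0=0$,
\begin{equation}\label{paired}
|\xi_i-\xi_j|\le1\quad\text{almost everywhere},\qquad0\le i,j\le N,
\end{equation}
and such that the flux of $\xi_i$ out of the $i$-th ball is
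\begin{equation}\label{flux}
\Phi_i=\sigma_d-g_d\sum_{j\ne i}w(h_{ij}).
\end{equation}

We use stream functions. In the coordinates of a pair $(i,j)$, a Lipschitz function $\psi(\rho,z)$ defines the field
$$
X[\psi]=\rho^{-n}(\partial_z\psi\,\mathbf e_\rho-\partial_\rho\psi\,\mathbf e_z).
$$
It has length $\rho^{-n}|\nabla\psi|$ and is divergence-free off the axis. If it is bounded, it is divergence-free across the axis as well. Note that $X[\Psi(\alpha)]$ is the radial field $r^{1-d}\mathbf e_r$.

Fix a neighbor $j$ of $i$, and put $\gamma=\Gamma(\theta)w(h)\le\Psi(\bar\alpha)$.

\smallskip
{\it Step 1: the field near the sphere.} For $\alpha\le\bar\alpha$ and $r\ge1$ let
$$
A(\alpha)=\frac{(h/\cos\alpha-1.12)_+}{R-1.12},\qquad t=\min\{1,25(r-1)\},
$$
$$
\psi^*=\Psi(\alpha)\big(1-t^2(1-A)\big)-\gamma,\qquad\psi_\infty=(\Psi A-\gamma)_+ .
$$
Thus $A(\bar\alpha)=1$, and $(\psi^*)_+=\psi_\infty$ for $r\ge1.04$. By (\ref{psi}), $\Psi/\sin^n\alpha\le\frac1{23}\tan\alpha$. Since $\tan^2\alpha\le1/3$, this gives
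\begin{equation}\label{density}
0\le\frac{(\Psi A)'}{\sin^n\alpha}\le1+\frac{R}{3\cdot23\,(R-1.12)}<\frac32 .
\end{equation}
For $r<1.04$, the radial component of $X[\psi^*]$ is at most $r^{-n-1}(1+t^2/2)$ in absolute value. The angular component is at most $r^{-n}\,50t/(23\sqrt3)$. Therefore
$$
|X[\psi^*]|^2\le\frac{1+2.83t^2}{(1+t/25)^{44}}\le\frac{1+2.83t^2}{1+1.76t+1.5t^2}\le1 .
$$
For $r>1.04$ we have $|X[\psi^*]|\le\frac32\cdot1.04^{-23}<1$.

\smallskip
{\it Step 2: the field near the bisector.} If $h^2\ge10/9$, put $\chi=0$. Otherwise put $\rho_1=\sqrt{10/9-h^2}$ and
$$
\chi(\rho)=\min\Big\{1,\big(1-(n+1)\log(\rho/\rho_1)\big)_+\Big\}.
$$
Then $0\le-\chi'D/\rho^n\le1$. So $\rho^{-n}\nabla(\chi u)$ lies in the parallelogram with vertices $0$, $v$, $-(1,0)$ and $v-(1,0)$. By Lemma~\ref{neck}(b), and by a direct computation for $\chi D$,
\begin{equation}\label{wedge}
|X[\chi u]|\le1,\qquad|X[\chi D]|\le1 .
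\end{equation}
Let $W$ be the wedge $\{|z|\le k\rho,\ \chi>0\}$. In the upper half of $Z_{ij}\cap\Omega$ the following facts hold.

(i) {\it On the support of $\chi$ we have $r<1.06$ and $\alpha<\bar\alpha$.} Indeed, there $\rho^2\le1.1(10/9-h^2)$. Hence $r^2\le h^2+\rho^2<1.06^2$ and $\sin^2\alpha\le\rho^2<1-3h^2/4=\sin^2\bar\alpha$.

(ii) {\it On $W$ we have $A=0$.} Indeed, there $\rho<0.35$, and so $h/\cos\alpha=hr/(h-z)\le1.06/(1-0.35k)<1.12$.

(iii) {\it If $z\le k\rho$ and $b^2:=h^2+\rho^2\ge10/9$, then $r>1.04$.} Indeed, $1\le h^2\le b^2\le4/3$ implies $h\rho\le\sqrt{b^2-1}$. Hence
$$
r^2\ge b^2-2k\sqrt{b^2-1}\ge\tfrac{10}9-\tfrac23k>1.04^2 .
$$

\smallskip
{\it Step 3: gluing.} In the upper half of $Z_{ij}\cap\Omega$ define
$$
\psi=\chi u\ \text{ on }W,\qquad\psi=\max\{\chi u,\psi^*\}\ \text{ off }W .
$$
We claim that $\psi^*\le\chi u$ on the boundary between these two regions. For $\rho\le\rho_1$ this follows from Lemma~\ref{line}, since $\psi^*\le\Psi(\alpha)-\gamma\le D(\rho)=u$ on the line $z=k\rho$. For $\rho\ge\rho_1$ we have $\psi^*=-\gamma\le0$ by (ii) and (iii). So $\psi$ is continuous, and $|X[\psi]|\le1$ by Steps 1 and 2.

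Define $\varphi_{ij}$ on $\Omega$ as $\psi-\psi_\infty$ in the upper half of $Z_{ij}$, as $\chi u$ in the lower half, and as $0$ outside $Z_{ij}$. By (ii) and (iii), the two formulas agree on $z=0$. By (i), applied to both halves, $\varphi_{ij}$ vanishes on the boundary of $Z_{ij}$. It also vanishes on the axis. Thus $X[\varphi_{ij}]$ is bounded and divergence-free in $\Omega$, and has zero flux out of the $i$-th ball. In the lower half it is supported in $W$, and in the upper half it vanishes for $r\ge1.06$.

\smallskip
{\it Step 4: the calibration.} Let $\zeta_i$ be the radial field that equals $X[\psi_\infty]$ in the cone $\alpha\le\bar\alpha$ of each neighbor of $i$, and equals $r^{1-d}\mathbf e_r$ outside these cones. Its flux is (\ref{flux}). By (\ref{density}) and the definition of $A$, Lemma~\ref{route} applies to $\zeta_i$ and yields a field $\eta_i$. Put
$$
\xi_i=\eta_i+\sum_jX[\varphi_{ij}],
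$$
where $j$ runs over the neighbors of $i$, and each term is taken in the coordinates of $(i,j)$. This field is divergence-free in $\Omega$ and has flux $\Phi_i$.

To check (\ref{paired}), let $\xx\in\Omega$ be a generic point, and let $\oo_i$ be the center nearest to it. If $|\xx-\oo_i|\ge1.06$, then $\xi_j(\xx)=\eta_j(\xx)$ for all $j$. Each of these vectors has length at most $\max\{\frac12,\frac32\cdot1.06^{-23}\}=\frac12$, so (\ref{paired}) holds.

Suppose that $|\xx-\oo_i|<1.06$. Then $\eta_j(\xx)=0$ for all $j\ne i$. The field $\xi_i$ equals $X[\psi]$ in the cones of the neighbors and $r^{1-d}\mathbf e_r$ outside them, so $|\xi_i(\xx)|\le1$. All other fields vanish at $\xx$, unless $\xx$ lies in the wedge $W$ of some pair $(i,j)$. In that case $\xi_j$ is the only other field that can be non-zero. Reversing the pair changes the sign of $z$. So by Lemma~\ref{neck}(a), in the coordinates of $(i,j)$,
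$$
\xi_i=X[\chi u],\qquad\xi_j=-X[\chi(D-u)],\qquad\xi_i-\xi_j=X[\chi D].
$$
Now (\ref{paired}) follows from (\ref{wedge}) for the pairs $(i,j)$ and $(j,i)$.

\smallskip
{\it Step 5: integration.} Extend the fields by zero inside the balls, and mollify them at a scale smaller than $\varepsilon/2$. The resulting smooth fields $\tilde\xi_i$ still satisfy (\ref{paired}). Their divergences are supported in the balls $\BB(\oo_j,1+\varepsilon)$, and $\QQ_i$ contains the $i$-th of these and misses the others. Let $\Sigma_{ij}$ be the common part of the reduced boundaries of $\QQ_i$ and $\QQ_j$, with unit normal $\nu$ pointing out of $\QQ_i$. The Gauss--Green theorem \cite{Ma12} gives
$$
\sum_{i=1}^N\Phi_i=\sum_{i=1}^N\int_{\QQ_i}{\rm div}\,\tilde\xi_i=\sum_{0\le i<j\le N}\int_{\Sigma_{ij}}\langle\tilde\xi_i-\tilde\xi_j,\nu\rangle\le\frac12\sum_{i=0}^N\sarea(\QQ_i).
$$
This proves Theorem~\ref{compact}. \kkk

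We now pass to a normal foam $\cal T$, whose cells have diameter at most $\Delta$. Apply Theorem~\ref{compact} to the cells $\PP_i$ with $\oo_i\in\CC_{L-6\Delta}$. We may assume that the perimeters involved are finite. Every cell that comes near their union lies inside $\CC_L$, so $\sarea(\QQ_0)$ is at most the total surface area of the other cells inside $\CC_L$. The number of cells used is at least a constant times $L^d$, and only $O(L^{d-1})$ of the balls in $\CC_L$ are left out. Letting $L\to\infty$, we obtain
\begin{equation}\label{limit}
\underline{s}({\cal T})\ge2\sigma_d-2g_d\sup_i\sum_{j\ne i}w(h_{ij}).
\end{equation}
The supremum is at most $\tau_d^*$, which gives the lower bound of Theorem~\ref{general}.

For the upper bound, take a lattice packing with kissing number $\tau_d$, and form the bubbles with a neck at each contact. By Lemma~\ref{neck}, the films have area $\sigma_d-\tau_dg_d$ per ball. Tile $\E^d$ by cubes of a large edge length $M$. In each cube, add the space outside the bubbles to one bubble whose center lies in that cube. This gives a normal foam. The walls of the cubes add $O(1/M)$ to the area per ball, and every film is counted for at most two cells. Hence
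\begin{equation}\label{upper}
\underline{s}({\cal T})\le2\sigma_d-2\tau_dg_d+O(1/M).
\end{equation}

Finally, comparing volumes gives $\tau_d^*\le3.004^d$. Also $\Gamma(\theta)\le\theta^{d+1}/(2d+2)$ and $\sigma_{d-1}\le\frac{d-1}2\sigma_d$, so $g_d\le\sigma_d\theta^d$. Since $3.004\,\theta<7/d$, the proof of Theorem~\ref{general} is complete.

\section{Proof of Theorem~\ref{leech}}

The Leech lattice has kissing number $196560$. By (\ref{limit}) and (\ref{upper}), it suffices to prove the following weighted kissing bound.

\begin{lemma}\label{kissing}
In every packing of unit balls in $\E^{24}$, and for every $i$,
$$\sum_{j\ne i}w(h_{ij})\le196560 .$$
\end{lemma}

\proof
We use two known linear programming certificates (\cite{OS79}, \cite{Le79}, \cite{BS81}; see \cite[Chapters 13 and 14]{CS99}). The polynomials
$$
F(t)=(t+1)(t+\tfrac12)^2(t+\tfrac14)^2t^2(t-\tfrac14)^2(t-\tfrac12),
$$
$$
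G(t)=(t+1)(t+\tfrac13)^2t^2(t-\tfrac13)
$$
have non-negative Gegenbauer coefficients in dimensions $24$ and $23$, respectively. Their constant coefficients are $F(1)/196560$ and $G(1)/4600$. So any $m$ unit vectors $v_1,\dots,v_m$ in $\E^{24}$, respectively $\E^{23}$, satisfy
\begin{equation}\label{lp}
\sum_{j,l}F(\langle v_j,v_l\rangle)\ge\frac{m^2F(1)}{196560},\qquad\text{respectively}\qquad\sum_{j,l}G(\langle v_j,v_l\rangle)\ge\frac{m^2G(1)}{4600}.
\end{equation}

Consider the $m$ centers with $h_{ij}=1+\delta_j\le1.002$, where we may assume $m\ge1$. Let $v_j$ be their directions from $\oo_i$, and let $\bar\delta$ be the mean of the $\delta_j$. For $j\ne l$, the packing condition gives
$$
t_{jl}:=\langle v_j,v_l\rangle\le\frac{h_{ij}^2+h_{il}^2-1}{2h_{ij}h_{il}}\le\frac12+\frac{\delta_j+\delta_l}2\le0.502 .
$$

Fix $j$, and let $q$ be the number of $l\ne j$ with $t_{jl}>1/2$. Project these $v_l$ to the hyperplane orthogonal to $v_j$ and normalize them. Their mutual inner products are at most $0.252/(1-0.502^2)<0.337$. On $[-1,0.337]$ we have $G<0.000251$, while $G(1)=64/27$ and $G(1)/4600>0.000515$. By (\ref{lp}),
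$$
0.000515\,q^2\le\tfrac{64}{27}\,q+0.000251\,q^2,
$$
and so $q<9000$.

Next, $F\le0$ on $[-1,1/2]$, and $F(t)\le0.014\,(t-\frac12)$ on $[1/2,0.502]$. Thus (\ref{lp}) gives
$$
\frac{m^2F(1)}{196560}\le mF(1)+0.014\cdot9000\,m\bar\delta .
$$
Since $F(1)>1.977$, we get $m\le196560\,(1+64\bar\delta)$. Therefore
$$
\sum_{j\ne i}w(h_{ij})=m(1-100\bar\delta)\le196560\,(1+64\bar\delta)(1-100\bar\delta)\le196560 .
$$
This proves the lemma, and with it Theorem~\ref{leech}. \kkk

\end{document}
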